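\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem*{ithm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\caA}{\mathcal A}
\newcommand{\caB}{\mathcal B}
\newcommand{\caG}{\mathcal G}
\newcommand{\caK}{\mathcal K}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ket}[1]{|#1\rangle}

\title{A single isometric tensor for all two-dimensional\\ gapped quantum liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give one isometric tensor whose network on the square lattice generates, exactly, a state in every two-dimensional gapped quantum liquid phase. This includes the chiral and non-abelian phases of Kitaev's sixteenfold way, which have no gappable edge.
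\end{abstract}

\section{Introduction}
Isometric tensor network states were introduced in \cite{ZP} as a two-dimensional version of the canonical form of matrix product states. They can be emitted sequentially by a one-dimensional array of spins \cite{WMC}. A basic question is which gapped phases they represent.

Soejima et al.\ \cite{SSB} proved that string-net states, and their images under finite-depth circuits, have this form. They suggested that all phases with a gappable edge are represented; see also \cite{CDH}. For the other phases, the evidence has been negative. Translation invariant Gaussian networks do not describe gapped chiral states \cite{WTSC,DR}. Fan--Wu--Bao--Dai \cite{FWBD} excluded chirality for translation invariant Gaussian isometric networks, and gave a causality argument against it in interacting systems. The sequential scheme of \cite{CHS} reaches chiral states, but it uses adiabatic evolutions in place of gates.

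In this paper we show that a gappable edge is not needed. Every phase of spin systems which contains an entanglement renormalization fixed point, in the sense of Swingle--McGreevy \cite{SM}, contains an exact isometric tensor network state. The tensor can be taken to be the same at all sites and for all phases. The phase is selected by the boundary condition.

Several ingredients come from earlier work. Multi-scale approximations of such fixed points are discussed in \cite{SM}. For chiral free fermions, their resources must grow with the scale \cite{LM}. Barthel--Kliesch--Eisert \cite{BKE} showed that multi-scale circuits in the plane fit into networks of bounded bond dimension. Placing a program in the input of a homogeneous device is familiar from cellular automata \cite{SFW}. Our task is to make the errors at all scales small enough to be absorbed in one quasi-local automorphism, while keeping the circuit sparse enough to be programmed from the boundary.

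\subsection{Spin systems and phases}
We place $n$ qubits at each site of $\bbZ^2$. The algebra of a region $\Lambda$ is $\caA_\Lambda$, and the quasi-local algebra is $\caA$. Let $B(x,r)$ be the closed ball for the maximum norm. For $a\in\caA$ and an integer $p\ge0$, set
\[
\|a\|_{x,p}:=\|a\|+\sup_{r=0,1,\ldots}(1+r)^p\operatorname{dist}(a,\caA_{B(x,r)}).
\]
The elements for which all these norms are finite form a Fr\'echet algebra $\caA_\infty$. An {\it interaction} is a family $\Phi=(\Phi_x)_{x\in\bbZ^2}$ of self-adjoint elements with $\|\Phi\|_p:=\sup_x\|\Phi_x\|_{x,p}<\infty$ for all $p$. It defines the derivation $\delta_\Phi(a)=i\sum_x[\Phi_x,a]$ of $\caA_\infty$. It has range $R$ if $\Phi_x\in\caA_{B(x,R)}$ for all $x$. An object is {\it $P$-periodic} if it is invariant under translations by $P\bbZ^2$.

Let $\Phi(t)$ be a piecewise continuous path of interactions on a possibly unbounded interval, with $\int\|\Phi(t)\|_p\,dt<\infty$ for all $p$. Its propagator solves
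\[
\partial_t\gamma(t,s)=\delta_{\Phi(t)}\gamma(t,s),\qquad \gamma(s,s)=\id .
\]
The propagator $\gamma$ over the whole interval is the {\it quasi-local automorphism} generated by the path. We call $\gamma$ {\it $(p,\varepsilon)$-small} if it is generated by such a path with $\int\|\Phi(t)\|_p\,dt\le\varepsilon$. Paths can be reversed and concatenated, so $\varepsilon$ is unchanged by inversion and adds under products. The facts about propagators that we use are in Appendix \ref{app}.

We write $\gamma_*\omega:=\omega\circ\gamma^{-1}$. Two states are {\it in the same phase} if they are related by a quasi-local automorphism after ancillas are added. Here ancillas are qubits in the state $\ket0$, a fixed number at each site.

\subsection{Gapped quantum liquids}
Let $w$ be a real even Schwartz function with $\int w=1$, whose Fourier transform is supported in $(-g,g)$. Let $W$ be the odd function with $W(t)=\int_t^\infty w$ for $t>0$. Let $H(s)$, $s\in[0,1]$, be a smooth path of interactions with a common period and a common finite range. Write $\tau^s_t$ for the propagator of the constant interaction $H(s)$ over time $t$. The {\it spectral flow} is the automorphism generated by
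\begin{equation}\label{flow}
K(s)_x:=\int_{\bbR}W(t)\,\tau_t^s\bigl(H'(s)_x\bigr)\,dt,\qquad s\in[0,1].
\end{equation}
It is defined whether or not there is a gap. Along a path with gap at least $g$, it transports the ground state \cite{HW,BMNS,MO}.

A {\it periodic circuit} is a finite product of layers, each of which is the conjugation by disjointly supported periodic translates of one local unitary. Given an integer $b\ge2$, the {\it dilation} $D\omega$ is the state which carries a copy of $\omega$ on $b\bbZ^2$ and has all other qubits in $\ket0$.

\begin{defn}\label{liquid}
A state $\omega$ is a {\it liquid} if, after ancillas are added to it,
\begin{equation}\label{fixed}
\omega=\alpha_*D\omega
\end{equation}
for some $b\ge2$ and some finite product $\alpha$ of periodic circuits and spectral flows.
\end{defn}

This covers the ground states which are joined to their dilation by a gapped path as above. These are the $s=1$ fixed points of \cite{SM}, also known as gapped quantum liquids \cite{ZW}. String-net states are examples \cite{AV,KRV}. We give chiral examples in Section \ref{chiralsec}.

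\subsection{Isometric tensor networks}
An {\it isometric tensor} with bond space $\caK$ is an isometry
\[
V:\caK_{\rm west}\otimes\caK_{\rm south}\to\bbC^2\otimes\caK_{\rm east}\otimes\caK_{\rm north},
\]
where $\bbC^2$ is the physical qubit. Given such a tensor $V_x$ at each site, we contract the bonds inside a finite rectangle $\Lambda$. The result is an isometry $V_\Lambda$ from the bonds entering $\Lambda$ to the physical qubits of $\Lambda$ and the bonds leaving $\Lambda$.

\begin{defn}\label{gen}
A state $\psi$ with one qubit per site is {\it generated by} $(V_x)$ if for every rectangle $\Lambda$ there is a density matrix $\varrho_\Lambda$ on the entering bonds such that
\begin{equation}\label{geneq}
\psi(a)=\operatorname{Tr}\bigl(\varrho_\Lambda V_\Lambda^*(a\otimes1)V_\Lambda\bigr),\qquad a\in\caA_\Lambda .
\end{equation}
\end{defn}

See Remark \ref{finite} for the relation to finite networks. We use six tensors $V_\iota$ with $\caK=\bbC^2$, indexed by the {\it instructions} $\iota=\mathsf I,\mathsf S,\mathsf H,\mathsf T,\mathsf C,\mathsf E$. The first five put the physical qubit in $\ket0$. On the horizontal and the vertical qubit they apply, respectively, the identity, the swap, the Hadamard gate on the horizontal qubit, $\operatorname{diag}(1,e^{i\pi/4})$ on the horizontal qubit, and the CNOT gate with horizontal control. The last one emits the horizontal qubit:
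$V_{\mathsf E}(\xi\otimes\eta)=\xi\otimes\ket0\otimes\eta$.

\begin{defn}\label{univ}
Let $\caK=\bbC^2\otimes\bbC^2\otimes\bbC^6$. The three factors hold a qubit, a {\it flag} in $\{0,1\}$, and an instruction. The tensor $\mathbf V$ is defined on basis states of flags and instructions as follows. Both flags pass straight through. The instruction $\iota$ from the south leaves to the east, and the instruction from the west leaves to the north. On the qubits, $\mathbf V$ acts as $V_\iota$ if both flags are $1$, and as $V_{\mathsf I}$ otherwise.
\end{defn}

This is an isometry, because the flags and instructions are only permuted.

\subsection{Main result}
Our result is the following; see Theorems \ref{main} and \ref{chiral}.

\begin{ithm}
The phase of every liquid contains a state generated by the constant family $V_x=\mathbf V$. The same state is generated by site-dependent tensors of bond dimension two. In particular this holds, for every $\nu\in\bbZ$, for the spin state $\omega_\nu$ obtained by gauging the fermion parity of a superconductor with Chern number $\nu$.
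\end{ithm}

The states $\omega_\nu$ form the sixteenfold way of Kitaev \cite{K}. By his analysis, their anyons are non-abelian for odd $\nu$, and do not form a Drinfeld center unless $\nu\equiv0\pmod{16}$. Our proofs do not use this identification.

The theorem shows that an obstruction to interacting isometric networks, such as the one argued in \cite{FWBD}, cannot depend on the bulk phase alone. There is no conflict with the Gaussian theorems above, since our boundary conditions and states are not translation invariant. We do not decide whether a translation invariant pure state can be obtained. Our automorphisms decay faster than any power; exponential decay is not claimed.

In Section \ref{flowsec} we approximate $\alpha$ by circuits, with an error that decays faster than any power of the depth. In Section \ref{multisec} we use deeper circuits at larger scales and obtain a state in the phase of $\omega$. In Section \ref{netsec} we draw all these circuits in the plane and encode the drawing in the flags and instructions. Section \ref{chiralsec} treats the states $\omega_\nu$.

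\section{The spectral flow and its circuits}\label{flowsec}
We begin with a product formula whose error is generated by a small interaction. The recursion is a variant of Suzuki's \cite{Suz}. Smooth families and their generators are defined in Appendix \ref{app}.

\begin{lem}\label{product}
Let $\Phi(t)$, $t\in\bbR$, be a smooth path of $P$-periodic interactions with propagator $\gamma(t,s)$. Let $u(t,s)$ be a smooth family with
\[
u(s,s)=\id,\qquad \partial_tu(t,s)|_{t=s}=\delta_{\Phi(s)}.
\]
For all $p,q\in\bbN$ there is a $C$ with the following property. For every $N\in\bbN$, $\gamma(1,0)$ is a product of at most $CN$ factors, each of which is $(p,CN^{-q})$-small or is $u(t,s)^{\pm1}$ with $|t|,|s|\le C$. The constant depends only on $p,q$ and on bounds, on compact sets, for $\Phi$, the generators of $u$, and their derivatives.
\end{lem}
\begin{proof}
Say that a smooth family $v$ has order $k$ if
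\[
v(s+h,s)(a)-\gamma(s+h,s)(a)=O(h^{k+1})\quad\text{in }\caA_\infty
\]
for all $s$ and all $a\in\caA_\infty$. The family $u$ has order one. If $v$ has order $k$, Taylor's formula gives
\[
v(t,s)=\gamma(t,s)+(t-s)^{k+1}E(t,s),
\]
where $E(t,s)$ is a pointwise continuous, locally equicontinuous family of linear maps of $\caA_\infty$. It follows that
$v^{-1}=\gamma^{-1}-(t-s)^{k+1}v^{-1}E\gamma^{-1}$. Set $\lambda=(2-2^{1/(k+1)})^{-1}$, $s_1=s+\lambda h$, $s_2=s+(1-\lambda)h$, and
\[
\tilde v(s+h,s):=v(s+h,s_2)\,v(s_1,s_2)^{-1}\,v(s_1,s).
\]
The same product with $\gamma$ in place of $v$ equals $\gamma(s+h,s)$. Hence
\[
(\tilde v-\gamma)(s+h,s)(a)=\bigl(2\lambda^{k+1}-(2\lambda-1)^{k+1}\bigr)h^{k+1}E(s,s)(a)+o(h^{k+1}).
\]
The bracket vanishes, and $\tilde v$ is smooth, so $\tilde v$ has order $k+1$. By induction we obtain a family $v$ of order $q$ which is a product of $3^{q-1}$ factors $u^{\pm1}$.

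Put $e(t,s)=\gamma(t,s)^{-1}v(t,s)$ and write $\partial_te=\delta_{G(t,s)}e$ with $G$ smooth. Since $e(t,s)(a)=a+O(|t-s|^{q+1})$, we have $\delta_{G(t,s)}(a)=O(|t-s|^q)$. Thus the Taylor polynomial of degree $q-1$ of $G(\cdot,s)$ at $s$ defines the zero derivation. We subtract it from $G$. This leaves $e$ unchanged and gives $\|G(t,s)\|_p\le C|t-s|^q$ for $t,s\in[0,1]$. Therefore $e(s+1/N,s)$ is $(p,CN^{-q})$-small. To finish, divide $[0,1]$ into $N$ equal intervals and use $\gamma=ve^{-1}$ on each.
\end{proof}

An {\it elementary layer} is a product of disjointly supported gates of the types $\mathsf H,\mathsf T,\mathsf C$, where each CNOT acts on two qubits at distance at most one.

\begin{lem}\label{factor}
Let $\alpha$ be a finite product of periodic circuits and spectral flows. There is a $P$ such that, for all $p,q\in\bbN$, there is a $C$ with the following property. For every $N\ge2$, $\alpha$ is a product of at most $CN^4$ factors, each of which is a $P$-periodic elementary layer or is $(p,CN^{-q})$-small.
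\end{lem}
\begin{proof}
The property passes to finite products. Below, ``small'' means $(p,CN^{-q})$-small.

{\it 1.} Consider a layer of translates of a unitary $U$. After increasing $P$ and splitting the layer, we may assume that $U$ acts in a box whose translates are disjoint. By the Solovay--Kitaev theorem \cite{DN}, $U$ is, up to a phase, within $N^{-q}$ of a word of $O(\log^4N)$ elementary gates in this box, uniformly in $U$. The remaining unitary is $e^{ia}$ with $\|a\|=O(N^{-q})$. So the layer is a product of $O(\log^4N)$ elementary layers and one small factor.

{\it 2.} Let $\Phi(t)$ be a smooth $P$-periodic path of range $R$, with $P>2R$. Split it into $P^2$ interactions $\Phi^c(t)$ according to the residue $c$ of $x$ modulo $P$. The terms of each $\Phi^c$ have disjoint supports. Apply Lemma \ref{product} with
$u(t,s)=\prod_c\exp((t-s)\delta_{\Phi^c(s)})$, and then step 1. We see that the propagator over a unit interval is a product of $O(N\log^4N)$ elementary layers and small factors. The constants depend on $\Phi$ only through $R$, $P$ and bounds on its derivatives.

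{\it 3.} Consider the spectral flow (\ref{flow}), and extend $H(s)$ smoothly to $\bbR$. Let $v(s,\varepsilon)$ be the automorphism generated by the path
\begin{equation}\label{vpath}
t\mapsto\varepsilon W(t)\,\tau_t^s(H'(s)),\qquad t\in\bbR.
\end{equation}
The function $W$ decays faster than any power. By Lemma \ref{smooth}, $K(s)$ is smooth and $v$ is a smooth family with $v(s,0)=\id$ and $\partial_\varepsilon v(s,0)=\delta_{K(s)}$. Apply Lemma \ref{product} with $u(t,s)=v(s,t-s)$. The flow becomes a product of $O(N)$ factors, each small or of the form $v(s,\varepsilon)^{\pm1}$ with bounded $s,\varepsilon$.

In (\ref{vpath}), the parts $t<-N$ and $t>N$ generate small factors. Let $m(t)$ be the propagator from $-N$ to $t$, and set $y(t)=\tau^s_{-t}\,m(t)\,\tau^s_{-N}$. Then
\[
y(-N)=\id,\qquad y'(t)=\delta_{-H(s)+\varepsilon W(t)H'(s)}\,y(t),\qquad m(N)=\tau_N^s\,y(N)\,\tau_N^s .
\]
Thus $m(N)$ is a product of $4N$ unit-time propagators of finite-range paths. On each side of zero, $W$ extends to a smooth function on $\bbR$ with all derivatives bounded. So step 2 applies uniformly to these propagators. The total number of factors is $O(N^3\log^4N)$.
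\end{proof}

An automorphism $\kappa$ has {\it spread} $\rho$ if $\kappa(\caA_{B(x,r)})\subset\caA_{B(x,r+\rho)}$ for all $x,r$. The definition of the norms then gives $\|\kappa(\Phi)\|_p\le2(1+\rho)^p\|\Phi\|_p$. If $\gamma$ is generated by $\Phi(t)$, then $\kappa\gamma\kappa^{-1}$ is generated by $\kappa(\Phi(t))$. Hence
\begin{equation}\label{conj}
\gamma\text{ is $(p,\varepsilon)$-small}\ \Longrightarrow\ \kappa\gamma\kappa^{-1}\text{ is $\bigl(p,2(1+\rho)^p\varepsilon\bigr)$-small}.
\end{equation}

\begin{prop}\label{circuit}
Let $\alpha$ and $P$ be as in Lemma \ref{factor}, and let $p,q\in\bbN$. For all large $\ell$ there is a product $\Gamma$ of $\ell$ $P$-periodic elementary layers such that $\Gamma\alpha^{-1}$ is $(p,\ell^{-q})$-small.
\end{prop}
\begin{proof}
Apply Lemma \ref{factor} with exponent $q'=5(p+q+2)$ and $N=\lfloor\ell^{1/5}\rfloor$. For large $\ell$ there are at most $\ell$ factors. Delete the small ones and add identity layers to obtain $\Gamma$. Then $\alpha\Gamma^{-1}$ is a product of conjugates of the deleted factors by circuits of spread at most $\ell$. By (\ref{conj}) it is $(p,2\ell(1+\ell)^pCN^{-q'})$-small, and this bound is $O(\ell^{-q-1})$.
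\end{proof}

\section{The multi-scale state}\label{multisec}
For an automorphism $\gamma$, let $\gamma^{(j)}$ act as $\gamma$ on the sublattice $b^j\bbZ^2$ and trivially elsewhere. Then $D^j(\gamma_*\omega)=\gamma^{(j)}_*D^j\omega$. Since $1+r\le b^j(1+\lfloor r/b^j\rfloor)$,
\begin{equation}\label{dil}
\gamma\text{ is $(p,\varepsilon)$-small}\ \Longrightarrow\ \gamma^{(j)}\text{ is $(p,b^{jp}\varepsilon)$-small}.
\end{equation}
We fix the following data for this section and the next.

\begin{setting}\label{set}
Let $\omega,\alpha,b$ satisfy (\ref{fixed}), with $n$ qubits per site. Take $P$ from Lemma \ref{factor}, and enlarge it to a multiple of $13b$. Set $\ell_j=\lfloor b^{j/40}\rfloor$. For each fixed $p$ and all large $j$, Proposition \ref{circuit} gives an approximation of depth $\ell_j$ with error $b^{-(3p+2)j}$. So we can choose integers $p_j\to\infty$ and, for all large $j$, products $\Gamma_j$ of $\ell_j$ $P$-periodic elementary layers such that
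\begin{equation}\label{beta}
\beta_j:=\Gamma_j\alpha^{-1}\ \text{ is $\bigl(p_j,b^{-(3p_j+2)j}\bigr)$-small}.
\end{equation}
Fix $j_0$ so large that this holds for $j\ge j_0$ and that Lemma \ref{offset} below applies. For $j\ge j_0$, set
\[
\Xi_j:=\Gamma_{j_0}^{(j_0)}\Gamma_{j_0+1}^{(j_0+1)}\cdots\Gamma_{j-1}^{(j-1)},\qquad
\psi_j:=(\Xi_j)_*D^j\omega,
\]
where $\Xi_{j_0}=\id$.
\end{setting}

\begin{lem}\label{limit}
In Setting \ref{set}, the states $\psi_j$ converge weak$^*$ to a state $\psi_\infty$ in the phase of $\omega$. All qubits of $\psi_\infty$ outside $b^{j_0}\bbZ^2$ are in $\ket0$.
\end{lem}
\begin{proof}
By (\ref{fixed}), $\alpha^{(j)}_*D^{j+1}\omega=D^j\omega$. In particular $\psi_{j_0}=D^{j_0}\omega$ is in the phase of $\omega$, and
\[
\psi_{j+1}=\bigl(\Xi_j\beta_j^{(j)}\alpha^{(j)}\bigr)_*D^{j+1}\omega=(\theta_j)_*\psi_j,\qquad
\theta_j:=\Xi_j\beta_j^{(j)}\Xi_j^{-1}.
\]
The spread of $\Xi_j$ is at most $\sum_{i<j}b^i\ell_i\le b^{2j}-1$. By (\ref{conj}), (\ref{dil}) and (\ref{beta}), $\theta_j$ is $(p_j,2b^{-2j})$-small.

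Concatenate the corresponding paths for $j=j_0,j_0+1,\ldots$ into a path on $[0,\infty)$. For each $p$ we have $p_j\ge p$ for all but finitely many $j$, so the $p$-norm of this path is integrable. It therefore generates a quasi-local automorphism $\theta$, and $\psi_j\to\theta_*\psi_{j_0}$. The last assertion holds for every $\psi_j$, hence for the limit.
\end{proof}

\section{The network}\label{netsec}
\begin{thm}\label{main}
Let $\omega$ be a liquid. There is a state $\psi$ with one qubit per site, in the phase of $\omega$, which is generated by the constant family $\mathbf V$. It is also generated by a family taking values in the six tensors $V_\iota$.
\end{thm}

We work in Setting \ref{set}. We first describe the circuits as a graph. {\it Level} $j\ge j_0$ consists of the layers of $\Gamma_j^{(j)}$, acting on the qubits in $b^j\bbZ^2$. We place a gate $\mathsf I$ on every such qubit which is idle in a layer. At the end of the level we add one more layer of one-qubit gates. These are $\mathsf I$ if $j>j_0$, and $\mathsf E$ if $j=j_0$. Level $j+1$ is executed before level $j$, and a qubit in $b^j\bbZ^2\setminus b^{j+1}\bbZ^2$ enters level $j$ in $\ket0$.

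A {\it wire} joins two successive gates on the same qubit. Its level is that of the later gate. Gates and wires are called {\it nodes}, and a wire and either of its two gates are called {\it consecutive}. A {\it class} of level $j$ is an orbit of nodes of level $j$ under translations by $Pb^j\bbZ^2$. There are at most $2nP^2(\ell_j+1)$ classes of level $j$.

The next lemma will give each class its own rows and columns, and will prevent accidental coincidences on diagonals.

\begin{lem}\label{offset}
Suppose that $j_0$ is large in terms of $n,P,b$. Then we can assign integers $\xi_c,\eta_c\in[0,b^j)$ to each class $c$ of each level $j$, so that the following holds. Let $(c,r)\ne(c',r')$ be pairs of classes such that the levels of $c'$ and $r'$ differ by at most one. Let $i$ be the least of the four levels. Then
\begin{equation}\label{noncong}
\xi_c-\eta_r\not\equiv\xi_{c'}-\eta_{r'}\pmod{b^i}.
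\end{equation}
\end{lem}
\begin{proof}
Choose all the integers independently. Those of level $j$ are uniform on the multiples of $b^{\lfloor j/4\rfloor}$ in $[0,b^j)$.

In $\xi_c-\eta_r-\xi_{c'}+\eta_{r'}$, some variable of level $i$ or $i+1$ has coefficient $\pm1$. This is clear if $c\ne c'$ and $r\ne r'$. If $c=c'$, then $r\ne r'$. In this case either one of $r,r'$ has level $i$, or $c'$ has level $i$ and $r'$ has level $i+1$. The case $r=r'$ is symmetric. Modulo $b^i$, this variable is uniform on at least $b^{(3i-1)/4}$ values. So (\ref{noncong}) fails with probability at most $b^{-(3i-1)/4}$.

Variables of level at least $4i$ vanish modulo $b^i$. There are $O(b^{i/10})$ classes of level less than $4i$. Hence for each $i$ there are only $O(b^{2i/5})$ distinct events to avoid. The total probability of failure is
\[
O\Bigl(\sum_{i\ge j_0}b^{2i/5-3i/4}\Bigr),
\]
with a constant depending only on $n,P,b$. This is less than one for large $j_0$.
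\end{proof}

We now position the nodes. Each layer of gates is preceded by the layer of wires entering it. We give a shift $d$ to each of these layers, going backwards in time. The layer of gates $\mathsf E$ has $d=0$. If a layer of level $j$ is followed by a layer with shift $d'$, its shift is the least multiple of $b^j$ which is at least $d'+3b^j$. Consider a node of class $c$ in a layer with shift $d$. Let $y$ be the site of its qubit, or of its control qubit in the case of a CNOT. We put the node at
\begin{equation}\label{position}
y-(d,d)+(\xi_c,\eta_c).
\end{equation}
For a node of level $j$, this is congruent to $(\xi_c,\eta_c)$ modulo $b^j$.

\begin{lem}\label{geometry}
Nodes of different classes lie in different rows and in different columns. From a node of level $j$ to a consecutive later node, each coordinate increases by more than $b^j$ and less than $6b^j$.
\end{lem}
\begin{proof}
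For columns, use (\ref{noncong}) with $c\ne c'$ and $r=r'=c'$. Rows are treated in the same way. For the second claim, the shift decreases by an amount in $[3b^j,4b^j)$. The site $y$ changes by at most $b^j$, and the last term of (\ref{position}) changes by less than $b^j$.
\end{proof}

At a one-qubit gate we let the qubit travel horizontally. At a CNOT the control travels horizontally and the target vertically. Join each pair of consecutive nodes by a north-east lattice path with one corner. Of the two such paths, take the one which has the prescribed direction at the gate. A wire is thus drawn as a path from one gate to the next, passing through its own node.

Call a site {\it active} if it is the position of a gate or a point where a wire turns. A gate gets its own instruction, a turn gets $\mathsf S$, and all other sites get $\mathsf I$. Denote the instruction at $x$ by $\iota(x)$.

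Each qubit in $b^{j_0}\bbZ^2$ has one gate $\mathsf E$. These gates lie at distinct sites, within distance $b^{j_0}$ of their qubits. For $J\le\infty$, let $\hat\psi_J$ be the state with one qubit per site obtained from $\psi_J$ by moving these qubits to their gates $\mathsf E$, with $\ket0$ at all other sites.

\begin{lem}\label{two}
The state $\hat\psi_\infty$ is in the phase of $\omega$ and is generated by $(V_{\iota(x)})$.
\end{lem}
\begin{proof}
After adding one ancilla per site, the move is a layer of disjoint swaps of bounded range. So the first claim follows from Lemma \ref{limit}.

Each path between consecutive nodes consists of two straight segments, each ending at one of the nodes. A node has at most one segment in each of the four directions. If the node has level $j$, these segments are shorter than $6b^{j+1}$. By Lemma \ref{geometry}, any other node in its row or column has the same class, and so is at distance at least $Pb^j\ge13b^{j+1}$. It follows that no two wires share a bond, that $\iota$ is well defined, and that the other two bonds at a turn are unused.

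Let the unused bonds carry $\ket0$. Then $\mathsf S$ takes a wire around its turn, and $\mathsf I$ lets wires pass or cross. Each gate acts on the intended wires, taking $\ket0$ from an unused bond when its qubit is new. At every site, the unused outgoing bonds again carry $\ket0$. Thus the network executes the circuit.

Fix a rectangle $\Lambda$. Only finitely many classes have a row or a column meeting $\Lambda$. Take $J$ so large that all of them have level less than $J-1$. The state $\hat\psi_J$ is the output of the levels below $J$, when the wires entering level $J-1$ carry $D^J\omega$. This is a circuit of finite depth.

A north-east path which leaves $\Lambda$ never returns. So a gate preceding a wire which enters $\Lambda$ does not depend on any gate in $\Lambda$. We execute these finitely many gates first. Let $\varrho_{\Lambda,J}$ be the resulting state of the entering wires, tensored with $\ket0$ on the unused entering bonds. The qubits emitted in $\Lambda$ are then produced by $V_\Lambda$, and no further gate acts on them. Hence (\ref{geneq}) holds for $\hat\psi_J$ and $\varrho_{\Lambda,J}$. Any limit point of $\varrho_{\Lambda,J}$ as $J\to\infty$ gives (\ref{geneq}) for $\hat\psi_\infty$.
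\end{proof}

It remains to encode the function $\iota$ by three functions of one variable. A {\it diagonal} is a set on which $x_1-x_2$ is constant.

\begin{lem}\label{diag}
Suppose that the row and the column of a site $x$ both contain nodes, and that $x$ lies on the diagonal of an active site $x'$. Then $x$ is active and $\iota(x)=\iota(x')$.
\end{lem}
\begin{proof}
Let $c,r$ be the classes of the nodes in the column and in the row of $x$. Define $c',r'$ in the same way for $x'$. Since $x'$ is a node or a corner between consecutive nodes, the levels of $c',r'$ differ by at most one. From $x_1-x_2=x_1'-x_2'$ and Lemma \ref{offset}, we get $c=c'$ and $r=r'$.

Let $j_c,j_r$ be their levels, and let $j$ be the larger one. The number $x_1-x_1'=x_2-x_2'$ is divisible by both $Pb^{j_c}$ and $Pb^{j_r}$. Hence $x-x'\in Pb^j\bbZ^2$. The active sites with column class $c$ and row class $r$ are invariant under this lattice, together with their instructions. For the node of a wire coming from the level above, this uses that every level ends with one-qubit gates: such a wire always reaches its node from the south.
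\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\psi=\hat\psi_\infty$. By Lemma \ref{two}, only the claim about $\mathbf V$ is left. Give a row or a column the flag $1$ if it contains a node, and $0$ otherwise. Let $\lambda(k)$ be the instruction of the active sites on the diagonal $x_1-x_2=k$, or $\mathsf I$ if there is none. This is well defined by Lemma \ref{diag}.

On the bond south of $x$, put the flag of its column and the instruction $\lambda(x_1-x_2)$. On the bond west of $x$, put the flag of its row and $\lambda(x_1-x_2-1)$. By Definition \ref{univ}, $\mathbf V$ reproduces this assignment on the outgoing bonds. By Lemma \ref{diag}, it acts on the qubits at $x$ as $V_{\iota(x)}$. For each rectangle, we tensor the density matrix from Lemma \ref{two} with these basis states on the entering bonds. This gives (\ref{geneq}) for $\mathbf V$.
\end{proof}

\begin{rem}\label{finite}
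The state $\psi$ is also a weak$^*$ limit of finite isometric networks of bond dimension two with $\ket0$ on all external bonds. Indeed, a purification of the density matrix from Lemma \ref{two} can be approximated by a finite circuit. Draw this circuit to the south-west of $\Lambda$, with its nodes along a diagonal in the order of execution. Lead its outputs to the entering bonds. Then emit the purifying qubits and the leaving bonds outside $\Lambda$.
\end{rem}

\section{Chiral liquids}\label{chiralsec}
Renormalization circuits for the sixteenfold way, combining Clifford gates with quasi-adiabatic evolution, were constructed by Chu--Zhu--Gorshkov \cite{CZG}. Following their strategy, we verify Definition \ref{liquid} with $b=2$.

We first recall the bosonization of \cite{BK,CKR}. Put one fermion mode at each vertex $v$ of $\bbZ^2$. Let $\pi_v$ be its parity and $c_v$ one of its two Majorana operators. Orient the edges to the east and to the north, and put a qubit on each edge, with Pauli matrices $X_e,Z_e$. We regard it as a qubit at the initial vertex. Order the four edges at a vertex in a translation invariant way, and set
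\[
B_v:=\prod_{e\ni v}Z_e,\qquad A_e:=X_e\prod_{e'}Z_{e'},
\]
where $e'$ runs over the edges preceding $e$ at one of its endpoints. Let $\caB$ be the $C^*$-algebra which these operators generate. Their monomials are linearly independent, and they have the same commutation relations as $\pi_v$ and $ic_uc_v$ for $e=(u,v)$. So
\[
\mathfrak q(B_v)=\pi_v,\qquad \mathfrak q(A_{(u,v)})=ic_uc_v
\]
defines a $*$-homomorphism from $\caB$ onto the even fermion algebra. For a face $f$, let $S_f$ be the multiple of $\prod_{e\subset f}A_e$ with $\mathfrak q(S_f)=1$. It is a self-adjoint unitary in the center of $\caB$.

\begin{lem}\label{unique}
For every even fermion state $\varphi$, the state $\varphi\circ\mathfrak q$ of $\caB$ has a unique extension $\caG(\varphi)$ to the spin system.
\end{lem}
\begin{proof}
An extension takes the value $1$ on all $S_f$, so it vanishes on Pauli strings which anticommute with some $S_f$. Consider a Pauli string commuting with all $S_f$. Multiplying by operators $A_e$, we make it a string of $Z$'s. Its support meets the boundary of each face in an even number of edges. In the plane, such a finite set is the edge boundary of a finite set of vertices. So the string is a multiple of a product of $B_v$'s, and the original string lies in $\caB$.
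\end{proof}

Let $D\varphi$ be the fermion state with $\varphi$ on $2\bbZ^2$ and the vacuum elsewhere.

\begin{lem}\label{clifford}
There is a periodic circuit $\kappa$ such that $\caG(D\varphi)=\kappa_*D\caG(\varphi)$ for all even $\varphi$.
\end{lem}
\begin{proof}
We transform $\caG(D\varphi)$ into $D\caG(\varphi)$. Write $h_{xy}$ and $v_{xy}$ for the east and north edges from $(x,y)$, and $f_{xy}$ for the face with this lower left corner. In every $2\times2$ cell, consider the following substitution of chains modulo two:
\begin{gather*}
h_{10}\mapsto h_{10}+h_{00},\qquad v_{01}\mapsto v_{01}+v_{00},\\
h_{01}\mapsto\partial f_{00},\qquad h_{11}\mapsto\partial f_{10},\qquad v_{11}\mapsto\partial f_{01}.
\end{gather*}
The edges $h_{00},v_{00},v_{10}$ are kept; we call their qubits tree qubits. The chains in the first line are the edges of the lattice $2\bbZ^2$, and we call their qubits coarse qubits. The three qubits in the second line are face qubits.

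The substitution is unitriangular if the tree edges come first and the others follow in the order displayed. Hence there is a periodic CNOT circuit which maps the $X$-string of each new chain to the single $X$ on the edge it replaces. We apply it.

For the three vertices of a cell outside $2\bbZ^2$, the operators $B_v$ become $Z_{h_{00}}Z_{v_{10}}$, $Z_{v_{00}}$ and $Z_{v_{10}}$. They have expectation $1$, so the tree qubits are now in $\ket0$, and we may drop their $Z$'s. For $v\in2\bbZ^2$, $B_v$ then becomes the corresponding operator of the coarse lattice.

For a coarse edge from $u$ to $v$ made of $e_1,e_2$, we have $\mathfrak q(-iA_{e_1}A_{e_2})=ic_uc_v$. Consider these operators and $S_{f_{00}},S_{f_{10}},S_{f_{01}}$ in all cells. They become self-adjoint operators $Y_k$, one for each non-tree qubit $k$. Each $Y_k$ is a phase times $X_k$ times a $Z$-string of bounded range. Let $Y_k'$ be the operator $A_k$ of the coarse lattice if $k$ is a coarse qubit, and $X_k$ if it is a face qubit.

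The two families have the same commutation relations. Therefore, for $k\ne l$, $Z_l$ occurs in $Y_kY_k'$ if and only if $Z_k$ occurs in $Y_lY_l'$. Apply a controlled-$Z$ gate to each such pair. A suitable power of $\operatorname{diag}(1,i)$ on each qubit then turns $Y_k$ into $Y'_k$. These gates fix all $Z$-strings.

The face qubits now satisfy $X_k=1$. On the algebra $\caB$ of the coarse lattice the state is $\varphi\circ\mathfrak q$, so the coarse qubits carry $\caG(\varphi)$ by Lemma \ref{unique}. Finally, apply Hadamard gates to the face qubits, and swap the coarse qubits to the sites of $2\bbZ^2$.
\end{proof}

Let $\varphi_\nu$ be the ground state of a periodic, finite-range quadratic fermion Hamiltonian with a one-particle gap and Chern number $\nu$. Such Hamiltonians exist for all $\nu$; for instance, one can interleave $|\nu|$ copies of a $p\pm ip$ superconductor. Set $\omega_\nu:=\caG(\varphi_\nu)$. It is pure, being the unique extension of a pure state.

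\begin{thm}\label{chiral}
For every $\nu\in\bbZ$, the state $\omega_\nu$ is a liquid.
\end{thm}
\begin{proof}
The state $D\varphi_\nu$ is the ground state of the dilated Hamiltonian, with on-site terms added at the new sites. It has the same Chern number. We claim that the two Hamiltonians are joined by a gapped periodic path. This is part of the free-fermion classification \cite{K2}, and we recall the argument.

Take a common unit cell with $m\ge2$ modes. Each spectral projection is a map from the momentum torus to the Grassmannian $\operatorname{Gr}(m,2m)$, equivariant under particle-hole conjugation. At the four fixed momenta it takes values in $O(2m)/U(m)$, whose two components are labelled by the fermion parity. The product of the four parities is $(-1)^\nu$.

Double the cell in both directions. The parity at zero momentum becomes $(-1)^\nu$. The other three parities become $1$, since these momenta come from pairs $k,-k$. So the two maps can be deformed to agree at the fixed momenta. As the Grassmannian is simply connected, they can be deformed equivariantly to agree on the one-skeleton. What remains is a class in $\pi_2(\operatorname{Gr})=\bbZ$ on half of the torus. It is half the difference of the Chern numbers, and hence vanishes.

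We approximate the resulting path of Bloch Hamiltonians uniformly by trigonometric polynomials, respecting particle-hole symmetry, and join the endpoints linearly. After smoothing in $s$, we have a smooth gapped path $h(s)$ of periodic quadratic Hamiltonians of fixed finite range, with ground states $D\varphi_\nu$ and $\varphi_\nu$ at its ends.

Choose $g$ below its gap. We have $\int W(t)e^{itE}dt=i/E$ for $|E|\ge g$. So the one-particle spectral projection $Q(s)$ and the one-particle version $k(s)$ of (\ref{flow}) satisfy $Q'=i[k,Q]$. Hence the fermionic spectral flow carries $D\varphi_\nu$ to $\varphi_\nu$.

Each Majorana bilinear in $h(s)$ is the image under $\mathfrak q$ of a self-adjoint monomial in the $A_e$ and $B_v$, supported along a shortest path. Choosing these monomials periodically, we lift $h(s)$ to a smooth periodic finite-range spin interaction $H(s)$ with terms in $\caB$. Its dynamics and its spectral flow $\alpha$ preserve $\caB$, and $\mathfrak q$ intertwines them with their fermionic counterparts. By Lemmas \ref{unique} and \ref{clifford},
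\[
\omega_\nu=\alpha_*\caG(D\varphi_\nu)=(\alpha\kappa)_*D\omega_\nu .\qedhere
\]
\end{proof}

\appendix
\section{Propagators}\label{app}
The following estimates are standard consequences of the Lieb--Robinson bounds; see \cite{NSY,KS}.

\begin{lem}\label{LR}
For every $p$ there is a $p'$ such that the following hold for $a\in\caA_\infty$, uniformly in $x$.
\begin{description}
\item[(i)] $\|\delta_\Phi(a)\|_{x,p}\le C_p\|\Phi\|_{p'}\|a\|_{x,p'}$.
\item[(ii)] The propagator of a path $\Phi(t)$ exists and satisfies $\|\gamma(t,s)(a)\|_{x,p}\le C\|a\|_{x,p'}$. The constant depends only on $p$ and on a bound for the integral of $\|\Phi\|_{p'}$ between $s$ and $t$.
\item[(iii)] For a constant interaction of finite range, the constant in {\rm (ii)} grows at most polynomially in $|t-s|$, uniformly for bounded range and strength.
\end{description}
\end{lem}

By (i) and (ii), propagators of paths with integrable norms converge pointwise on $\caA_\infty$ at infinite endpoints, together with their inverses.

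A family $\gamma(z)$, $z\in\bbR^k$, of $P$-periodic automorphisms is {\it smooth} if two conditions hold. First, $\gamma(z)$ and $\gamma(z)^{-1}$ satisfy the estimates in (ii) locally uniformly in $z$. Second, $\partial_{z_i}\gamma(z)=\delta_{G_i(z)}\gamma(z)$ on $\caA_\infty$, where the {\it generators} $G_i$ are smooth maps into the Fr\'echet space of $P$-periodic interactions.

\begin{lem}\label{smooth}
\begin{description}
\item[(i)] If $\gamma(z)$ is smooth and $a(z)\in\caA_\infty$ is smooth, then $\gamma(z)(a(z))$ is smooth. Products and inverses of smooth families are smooth.
\item[(ii)] Let $\Phi(t,z)$ be $P$-periodic and smooth in $z$. Suppose that every norm of every $z$-derivative, including the zeroth, is dominated by an integrable function of $t$, locally uniformly in $z$. Then the generated automorphisms form a smooth family.
\item[(iii)] In {\rm (\ref{flow})}, every norm of every $s$-derivative of $\tau_t^s(H'(s))$ grows at most polynomially in $t$, locally uniformly in $s$.
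\end{description}
\end{lem}
\begin{proof}
By local equicontinuity, $\partial(\gamma(a))=\delta_G\gamma(a)+\gamma(\partial a)$. Iterating this with Lemma \ref{LR} (i) gives the first claim. If $\tilde\gamma$ has generator $\tilde G$, then $\gamma\tilde\gamma$ has generator $G+\gamma(\tilde G)$, and $\gamma^{-1}$ has generator $-\gamma^{-1}(G)$. This proves (i).

For the propagator between $t_0$ and $t_1$, Duhamel's formula gives
\[
\partial_z\gamma(t_1,t_0)=\delta_G\,\gamma(t_1,t_0),\qquad
G=\int_{t_0}^{t_1}\gamma(t_1,t)\bigl(\partial_z\Phi(t,z)\bigr)\,dt .
\]
The same formula applies to the propagator inside the integral. So $G$ can be differentiated any number of times under the integral sign, with domination by Lemma \ref{LR}. This proves (ii). For $\Phi=H(s)$, each derivative is a finite sum of iterated integrals over intervals of length at most $|t|$. Their integrands are polynomially bounded by Lemma \ref{LR} (i) and (iii). This proves (iii).
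\end{proof}

\begin{thebibliography}{99}
\bibitem{AV} M. Aguado and G. Vidal, Entanglement renormalization and topological order, Phys. Rev. Lett. 100 (2008) 070404.
\bibitem{BMNS} S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, Automorphic equivalence within gapped phases of quantum lattice systems, Commun. Math. Phys. 309 (2012) 835--871.
\bibitem{BKE} T. Barthel, M. Kliesch and J. Eisert, Real-space renormalization yields finite correlations, Phys. Rev. Lett. 105 (2010) 010502.
\bibitem{BK} S. Bravyi and A. Kitaev, Fermionic quantum computation, Ann. Phys. 298 (2002) 210--226.
\bibitem{CDH} X. Chen, A. Dua, M. Hermele, D. T. Stephen, N. Tantivasadakarn, R. Vanhove and J.-Y. Zhao, Sequential quantum circuits as maps between gapped phases, Phys. Rev. B 109 (2024) 075116.
\bibitem{CHS} X. Chen, M. Hermele and D. T. Stephen, Sequential adiabatic generation of chiral topological states, preprint (2024).
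\bibitem{CKR} Y.-A. Chen, A. Kapustin and D. Radi\v{c}evi\'c, Exact bosonization in two spatial dimensions and a new class of lattice gauge theories, Ann. Phys. 393 (2018) 234--253.
\bibitem{CZG} S.-K. Chu, G. Zhu and A. V. Gorshkov, Entanglement renormalization circuits for chiral topological order, preprint (2023).
\bibitem{DN} C. M. Dawson and M. A. Nielsen, The Solovay--Kitaev algorithm, Quantum Inf. Comput. 6 (2006) 81--95.
\bibitem{DR} J. Dubail and N. Read, Tensor network trial states for chiral topological phases in two dimensions and a no-go theorem in any dimension, Phys. Rev. B 92 (2015) 205307.
\bibitem{FWBD} R. Fan, Y. Wu, Y. Bao and Z. Dai, No-go theorems for sequential preparation of two-dimensional chiral states via channel-state correspondence, preprint.
\bibitem{HW} M. B. Hastings and X.-G. Wen, Quasiadiabatic continuation of quantum states, Phys. Rev. B 72 (2005) 045141.
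\bibitem{KS} A. Kapustin and N. Sopenko, Local Noether theorem for quantum lattice systems and topological invariants of gapped states, J. Math. Phys. 63 (2022) 091903.
\bibitem{K} A. Kitaev, Anyons in an exactly solved model and beyond, Ann. Phys. 321 (2006) 2--111.
\bibitem{K2} A. Kitaev, Periodic table for topological insulators and superconductors, AIP Conf. Proc. 1134 (2009) 22--30.
\bibitem{KRV} R. K\"onig, B. W. Reichardt and G. Vidal, Exact entanglement renormalization for string-net models, Phys. Rev. B 79 (2009) 195123.
\bibitem{LM} Z. Li and R. S. K. Mong, Entanglement renormalization for chiral topological phases, Phys. Rev. B 99 (2019) 241105.
\bibitem{MO} A. Moon and Y. Ogata, Automorphic equivalence within gapped phases in the bulk, J. Funct. Anal. 278 (2020) 108422.
\bibitem{NSY} B. Nachtergaele, R. Sims and A. Young, Quasi-locality bounds for quantum lattice systems I, J. Math. Phys. 60 (2019) 061101.
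\bibitem{SFW} D. J. Shepherd, T. Franz and R. F. Werner, Universally programmable quantum cellular automaton, Phys. Rev. Lett. 97 (2006) 020502.
\bibitem{SSB} T. Soejima, K. Siva, N. Bultinck, S. Chatterjee, F. Pollmann and M. P. Zaletel, Isometric tensor network representation of string-net liquids, Phys. Rev. B 101 (2020) 085117.
\bibitem{Suz} M. Suzuki, Fractal decomposition of exponential operators with applications to many-body theories and Monte Carlo simulations, Phys. Lett. A 146 (1990) 319--323.
\bibitem{SM} B. Swingle and J. McGreevy, Renormalization group constructions of topological quantum liquids and beyond, Phys. Rev. B 93 (2016) 045127.
\bibitem{WTSC} T. B. Wahl, H.-H. Tu, N. Schuch and J. I. Cirac, Projected entangled-pair states can describe chiral topological states, Phys. Rev. Lett. 111 (2013) 236805.
\bibitem{WMC} Z.-Y. Wei, D. Malz and J. I. Cirac, Sequential generation of projected entangled-pair states, Phys. Rev. Lett. 128 (2022) 010607.
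\bibitem{ZP} M. P. Zaletel and F. Pollmann, Isometric tensor network states in two dimensions, Phys. Rev. Lett. 124 (2020) 037201.
\bibitem{ZW} B. Zeng and X.-G. Wen, Gapped quantum liquids and topological order, stochastic local transformations and emergence of unitarity, Phys. Rev. B 91 (2015) 125121.
\end{thebibliography}

\end{document}
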